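# Squashed Giants with a Dynamical Gauge Field: Exact Solutions and the Critical $B$-Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-sphere giant gravitons in a constant NSNS $B$-field, keeping the worldvolume gauge field dynamical. The static squashed giant of Prokushkin and Sheikh-Jabbari does not satisfy the gauge field equation. For (anti-)self-dual $B$ it is replaced by an exact solution of the full D3-brane equations, in which parallel electric and magnetic fields along the Hopf fibre rotate into each other. This solution exists in the plane-wave, and also for giants and dual giants of finite size in $AdS_5\times S^5$. We find its complete bosonic spectrum and a necessary and sufficient condition for linear stability. The critical field is $B_{cr}=2\sqrt{1+4c}/(1+2c)$, where $c=\cos\theta$ for a giant, $c=\cosh\theta$ for a dual giant and $c=1$ in the plane-wave. The first mode to become unstable is a dipole, not the breathing mode.

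## 1 Introduction

A giant graviton is a spherical D3-brane held at finite size by its motion through five-form flux. It can expand in $S^5$ [1] or in $AdS_5$ [2], and it survives the Penrose limit to the plane-wave [3]. Without worldvolume flux it is half BPS and its vibration spectrum is known [3, 4].

Prokushkin and Sheikh-Jabbari [5] asked how the plane-wave giant responds to a constant NSNS field $B_{ij}$. Setting the worldvolume gauge potential to zero, they minimized the light-cone potential and obtained a "squashed giant". For (anti-)self-dual fields they found that it loses stability, through the breathing mode, at $B\equiv(B_{ij}B_{ij})^{1/2}=\sqrt{4/3}$. They left the same problem in $AdS_5\times S^5$ open.

Later work on giants with worldvolume fields has concentrated on supersymmetric configurations. Ali-Akbari and Sheikh-Jabbari [6] treated prescribed static electric fields. Kim and Lee [7] found exact BPS electromagnetic waves, which were generalized in [8]. These waves have perpendicular electric and magnetic fields. Giants extended along the flux directions of other backgrounds were studied in [9].

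Here we solve the self-dual problem of [5] without freezing the gauge field. The solutions are labelled by their radius and a parameter $0<x<2$, with $B^2=4x(2-x)$. Our main result is that

$$\text{the squashed giant is linearly stable if and only if}\quad |1-x|>2cx ,\tag{1.1}$$

with $c$ as in the abstract. All bosonic perturbations of the brane are allowed. On the branch $x<1$, which starts at the BPS giant, (1.1) becomes

$$B<B_{cr}=\frac{2\sqrt{1+4c}}{1+2c}.\tag{1.2}$$

In the plane-wave $B_{cr}=2\sqrt5/3\approx1.49$, in place of $\sqrt{4/3}\approx1.15$.

The solutions are not supersymmetric. They are supported by the conserved charge of electric-magnetic duality [10]. Extremizing energy at fixed helicity is an idea from plasma physics, and so is the stability method we use [11]. The Maxwell limit of our field is one of the lowest modes on $\mathbb R\times S^3$; see for example [12].

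In section 2 we show that no static squashed giant exists, reduce the problem for a general constant $B_{ij}$ to ordinary differential equations, and construct the exact solutions. Section 3 gives the spectrum, and section 4 proves (1.1). Section 5 states what remains open. Two appendices contain the harmonic analysis and a determinant.

## 2 Giant gravitons with worldvolume flux

Throughout, $\langle\cdot\rangle$ is the average over the unit $S^3$. Dot products, cross products and curl refer to its round metric, and $g$ is the induced spatial metric on the brane. The magnetic field is $\mathbf B^r=\frac12\epsilon^{rst}\mathcal F_{st}$, where $\mathcal F$ is $dA$ plus the pullback of the NSNS field. The momentum conjugate to $A$ is $\mathbf E$. Both are divergence free, and we write $W=\mathbf B+i\mathbf E$.

### 2.1 Light-cone Hamiltonian and the gauge field equation

A constant $B_{ij}$ is absorbed by the shift $A\to A-\frac12B_{ij}X^idX^j$. It therefore enters only through the initial value of $\mathcal F$.

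We use units in which the plane-wave mass $\mu$ and the radius of the BPS giant equal one. For a brane in the four directions $X^i$, the light-cone Hamiltonian including the gauge field is [6]

$$H_{lc}=\tfrac12\big\langle P^2+|X-\mathcal N|^2+g(\mathbf E,\mathbf E)+g(\mathbf B,\mathbf B)\big\rangle,\qquad \mathcal N^i=\tfrac16\epsilon_{ijkl}\{X^j,X^k,X^l\}.\tag{2.1}$$

The braces are the Nambu bracket, oriented so that $\mathcal N=X$ on the unit sphere. There is also a constraint: $P^i\nabla X^i+\mathbf E\times\mathbf B$ must be a gradient. The gauge field obeys

$$\dot{\mathbf B}=\operatorname{curl}(g\mathbf E),\qquad \dot{\mathbf E}=-\operatorname{curl}(g\mathbf B).\tag{2.2}$$

Suppose that $\dot{\mathbf E}=0$. Then $g\mathbf B=\nabla\psi$ for some function $\psi$, since $S^3$ is simply connected. Hence

$$\langle g(\mathbf B,\mathbf B)\rangle=\langle\mathbf B\cdot\nabla\psi\rangle=0,$$

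and $\mathbf B=0$. In the same way $\dot{\mathbf B}=0$ forces $\mathbf E=0$.

Thus *a smooth three-sphere giant of any shape cannot carry a static source-free field*. The configurations of [5] have $\mathbf E=0$ and $\mathbf B\neq0$ at all times, so they violate (2.2). They can only serve as initial data.

### 2.2 Response to a general constant $B$-field

These data can be evolved exactly. Rotate $B_{ij}$ so that only $B_{12}$ and $B_{34}$ are non-zero. Write $S^3=\{|z_1|^2+|z_2|^2=1\}$, and let $\partial_j$ rotate the phase of $z_j$. Then $\operatorname{curl}\partial_1=2\partial_2$ and $\operatorname{curl}\partial_2=2\partial_1$. Take

$$X^1+iX^2=r_1z_1,\qquad X^3+iX^4=r_2z_2,\qquad W=w_1\partial_1+w_2\partial_2 ,\tag{2.3}$$

with $r_j(t)>0$. This contains the ellipsoids of [5], for which $w_1=B_{34}r_2^2$ and $w_2=B_{12}r_1^2$.

On (2.3) we have $\mathcal N=(r_1r_2^2z_1,\ r_1^2r_2z_2)$ and $gW=r_1^2w_1\partial_1+r_2^2w_2\partial_2$. The forces on $X$ are Nambu brackets of linear functions together with $(\mathbf B\cdot\nabla)^2X+(\mathbf E\cdot\nabla)^2X$, so they are linear in $z_j$. The vector in the constraint is a multiple of $\nabla|z_1|^2$. The full equations therefore reduce to

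$$\ddot r_1=-r_1\big[(1-r_2^2)^2-2r_2^2(1-r_1^2)+|w_1|^2\big],\qquad i\dot w_1=2r_2^2w_2,\tag{2.4}$$

and the same with $1\leftrightarrow2$.

When does the shape stay constant? If it does, then

$$r_1w_1=\alpha_+e^{-i\omega t}+\alpha_-e^{i\omega t},\qquad r_2w_2=\alpha_+e^{-i\omega t}-\alpha_-e^{i\omega t},\qquad\omega=2r_1r_2 .$$

The first equation in (2.4) requires $|w_1|$ to be constant, so $\alpha_+\alpha_-=0$. Then $r_1|w_1|=r_2|w_2|$, and (2.4) gives

$$0=r_1\ddot r_1-r_2\ddot r_2=-(r_1^2-r_2^2)(1+r_1^2r_2^2).$$

Hence $r_1=r_2\equiv r$ and $w_1=\pm w_2$. *An ellipsoid with flux keeps its shape only if it is round and $B_{ij}$ is self-dual or anti-self-dual.*

The two cases are mirror images, so we take $w_1=w_2$. Let $\xi=\partial_1+\partial_2$ be the unit Hopf field, which satisfies $\operatorname{curl}\xi=2\xi$. The solution is

$$W=\beta e^{-2ir^2t}\,\xi,\qquad \beta=\tfrac12Br^2,\qquad r^2=\frac1{1+x},\qquad B^2=4x(2-x).\tag{2.5}$$

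At $t=0$ the field is exactly the pullback of the constant $B_{ij}$. A quarter period later it is purely electric. Its pressure on the brane never changes.

### 2.3 Squashed giants in $AdS_5\times S^5$

We set the AdS radius to one and measure energy and charges in units of $N$. Both kinds of giant lie in a submanifold with metric

$$ds^2=-n^2dt^2+d\theta^2+f^2d\phi^2+s\,d\Omega_3^2 ,$$

where the symbols are as follows.

| | $s$ | $c$ | $(n,f)$ | $C_4$ | $\Pi$ | $U$ |
|---|---|---|---|---|---|---|
| giant | $\sin^2\theta$ | $\cos\theta$ | $(1,c)$ | $s^2d\phi\wedge\mathrm{vol}$ | $p-s^2$ | $0$ |
| dual giant | $\sinh^2\theta$ | $\cosh\theta$ | $(c,1)$ | $s^2dt\wedge\mathrm{vol}$ | $p$ | $s^2$ |

Here $p$ is the momentum density conjugate to $\phi$. We assume $s,c>0$. The four remaining directions can consistently be set to zero; we restore them in section 3.3.

Let $\Pi_M$ be the canonical momentum minus its $C_4$ part. The Hamiltonian constraints of the Born-Infeld plus Wess-Zumino action are [13]

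$$\Pi^M\Pi_M+\det g+g(\mathbf E,\mathbf E)+g(\mathbf B,\mathbf B)=0,\qquad \Pi_M\nabla X^M+\mathbf E\times\mathbf B=0,$$

together with Gauss's law. We use $t$ and the angles of $S^3$ as worldvolume coordinates and solve the constraints. This gives $H=\langle nh-U\rangle$, where

$$h^2=p_\theta^2+\frac{\Pi^2}{f^2}+\frac1s\big|p_\theta\nabla\theta+\Pi\nabla\phi+\mathbf E\times\mathbf B\big|^2+\det g+g(\mathbf E,\mathbf E)+g(\mathbf B,\mathbf B)\tag{2.6}$$

and $g=s\,d\Omega_3^2+d\theta^2+f^2d\phi^2$. Besides $J=\langle p\rangle$, this Hamiltonian conserves the helicity

$$Q=\tfrac12\big\langle\mathbf B\cdot\operatorname{curl}^{-1}\mathbf B+\mathbf E\cdot\operatorname{curl}^{-1}\mathbf E\big\rangle ,$$

which generates the duality rotation $W\to e^{-i\alpha}W$.

Now take constant $s$ and $p$, with $p_\theta=0$ and

$$\phi=\Omega t,\qquad W=\beta e^{-i\omega t}\xi .\tag{2.7}$$

The gradients, $p_\theta$ and $\mathbf E\times\mathbf B$ all vanish, and they enter (2.6) at least quadratically. The equations of motion therefore involve only

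$$\mathcal H_0=nh-U,\qquad h^2=\Pi^2/f^2+s^3+s\beta^2 .$$

They read $\Omega=n\Pi/(f^2h)$, $\omega=2ns/h$ and $\partial_s\mathcal H_0=0$.

Define $b=\beta^2/s^2\equiv B^2/4$, as in (2.5). Define $x$ by $p=s(1+c^2x)$ for the giant and by $h=cs(1+x)$ for the dual giant. In both cases

$$\partial_s\mathcal H_0=\frac{ns^2}{2h}\big[b-x(2-x)\big].$$

So (2.7) is an exact solution precisely when

$$b=x(2-x).\tag{2.8}$$

Its helicity is $Q=\beta^2/4$, and its other charges are

$$\begin{aligned}\text{giant:}&\quad J=s(1+c^2x),& H^2&=s^2\big[(1+x)^2-2sx^2\big],\\ \text{dual giant:}&\quad H=s(1+c^2x),& J^2&=s^2\big[(1+x)^2+2sx^2\big].\end{aligned}\tag{2.9}$$

The Penrose limit scales $s$, $p$, $W$ and $\phi-t$ by $\delta$, scales $p_\theta$ by $\delta^{3/2}$, and keeps $(H-J)/\delta^2$ as $\delta\to0$. Then $c\to1$ and $\omega\to2/(1+x)$, and with $J$ normalized to one we recover (2.5).

## 3 Spectrum of fluctuations of the squashed giant

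### 3.1 The quadratic Hamiltonian

The solution is a critical point of $K=H-\Omega J-\omega Q$. The linearized equations thus have constant coefficients in the frame

$$\phi=\Omega t+\delta\phi,\qquad W=e^{-i\omega t}(\beta\xi+u+iv).$$

All frequencies $\nu$ below refer to this frame. Expanding (2.6) gives $K_2=\frac n{2h}(\mathcal A+\mathcal B)$, with

$$\begin{aligned}\mathcal A=\Big\langle& s^2|\nabla\delta\theta|^2+\beta^2(\xi\cdot\nabla\delta\theta)^2+g_s\delta s^2+2\delta s\,(g_p\delta p+g_\beta\,\xi\cdot u)\\&+\frac{\delta p^2}{f^2}+s|u|^2-\frac1{h^2}\Big(\frac{\Pi\,\delta p}{f^2}+s\beta\,\xi\cdot u\Big)^2-2s\,u\cdot\operatorname{curl}^{-1}u\Big\rangle,\end{aligned}\tag{3.1}$$

$$\begin{aligned}\mathcal B=\Big\langle& p_\theta^2+f^2\big[s^2|\nabla\delta\phi|^2+\beta^2(\xi\cdot\nabla\delta\phi)^2\big]+\frac1s\big|\Pi\nabla\delta\phi+\beta\,v\times\xi\big|^2\\&+s|v|^2-2s\,v\cdot\operatorname{curl}^{-1}v\Big\rangle .\end{aligned}\tag{3.2}$$

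Here $\delta s=2c\sqrt s\,\delta\theta$, and $(g_s,g_p,g_\beta)=\frac hn\,\partial_s(\partial_s,\partial_p,\partial_\beta)\mathcal H_0$.

For the giant, $\partial_sh=0$ and $\Pi/c^2=s(1+x)$. This gives

$$g_p=\frac{s(x-1)}{c^2},\qquad g_\beta=\beta,\qquad g_s=3s-2s(1+x)+s(x-1)g_p .$$

For the dual giant, $\partial_sh=s(3-x)/2c$. With $\tau\equiv-\partial_s\ln(c/h)=\frac{1-x}{c^2(1+x)}$ we find

$$g_p=-\tau p,\qquad g_\beta=\beta-\tau s\beta,\qquad g_s=3s-\frac{2h}c-\Big(\frac h{2c^2}-\partial_sh\Big)^2 .$$

The two expressions for $g_s$ both reduce to

$$g_s=s\Big[\frac{(1-x)^2}{c^2}-x^2\Big].\tag{3.3}$$

### 3.2 Coupled shape and gauge field modes

The background has $SU(2)\times U(1)$ symmetry. We label a sector by its $SU(2)$ spin $k/2$ and by the eigenvalue $im$ of the Lie derivative along $\xi$. Set

$$\Lambda=k(k+2),\qquad d=\Lambda+bm^2,\qquad\kappa_+=k+2,\qquad\kappa_-=-k .$$

First take $k\ge1$ and $|m|\le k$. The sector contains a scalar harmonic $Y$ and transverse vector harmonics $V_\pm$, with $\operatorname{curl}V_\pm=\kappa_\pm V_\pm$. Appendix A shows that $\xi\cdot V_\pm=a_\pm Y$, where

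$$a_\pm^2=\frac{\kappa_\pm^2-m^2}{\kappa_\pm^2+\Lambda}.\tag{3.4}$$

If $|m|=k$, then $V_-$ is absent and $a_-=0$. We keep it as a decoupled dummy variable and discard its root at the end.

Write $u=\sum u_\pm V_\pm$, $v=\sum\kappa_\pm y_\pm V_\pm$ and $y_0=-\delta\phi$. The coordinates $q=(\delta p,u_+,u_-)$ then have conjugate momenta $y=(y_0,y_+,y_-)$. Define

$$\Gamma=\operatorname{diag}(f^{-2},s,s),\qquad\ell=(\Pi f^{-2},\,s\beta a_+,\,s\beta a_-),\qquad \gamma=(g_p,\,g_\beta a_+,\,g_\beta a_-),$$

and $M=\Gamma-\ell\ell^T/h^2$. Equation (3.1) becomes

$$\mathcal A=s^2d|\delta\theta|^2+q^\dagger Mq+g_s|\delta s|^2+2\operatorname{Re}\big(\overline{\delta s}\,\gamma\cdot q\big)-2s\sum\frac{|u_\pm|^2}{\kappa_\pm}.\tag{3.5}$$

By (A.2) and (A.3), equation (3.2) becomes

$$\mathcal B=|p_\theta|^2+f^2s^2d|y_0|^2+sd\sum|y_\pm|^2+\frac\Lambda s\Big|\Pi y_0+\beta\sum a_\pm y_\pm\Big|^2 .\tag{3.6}$$

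This form is positive definite. Moreover (A.1) gives $h^2-\ell^T\Gamma^{-1}\ell=s^3d/\Lambda$. The formula for the inverse of a rank-one update then shows that

$$\mathcal B=|p_\theta|^2+s^2d\;y^\dagger M^{-1}y .$$

Hamilton's equations give $\ddot\Psi=-(n/h)^2\mathcal B\mathcal A\Psi$ for $\Psi=(\delta\theta,q)$. Since $\mathcal B>0$, the matrix $\mathcal B\mathcal A$ is diagonalizable with real eigenvalues. We parametrize them by

$$\nu^2=\frac{\omega^2}4\,d\,(1-\varepsilon).\tag{3.7}$$

The eigenvalue condition is then $\det\mathcal A_\varepsilon=0$, where $\mathcal A_\varepsilon$ is (3.5) with its first two terms multiplied by $\varepsilon$. Appendix B evaluates this determinant. For both kinds of giant it is a positive multiple of

$$\boxed{\begin{aligned}\mathcal P(\varepsilon)={}&\big[d\varepsilon^2+4(1-b)(\varepsilon-1)+4c^2x^2(2-\varepsilon)\big]\big[d\varepsilon^2+4(\varepsilon-1)-4b\big]\\&-16c^2x^2\big[\Lambda\varepsilon^2+4(\varepsilon-1)\big].\end{aligned}}\tag{3.8}$$

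Each of the four roots has multiplicity $k+1$. For $|m|=k$ the dummy root $\varepsilon=2/\kappa_-=-2/k$ is dropped.

### 3.3 The remaining modes

*Pure gauge field modes.* For $|m|=k+2$ only $V_+$ exists, and $\xi\cdot V_+=0$. Then $\mathcal A=\frac{sk}{k+2}|u_+|^2$ and $\mathcal B=sd|y_+|^2$, so

$$\nu^2=\frac{\omega^2}4\,\frac{kd}{k+2}.\tag{3.9}$$

The zero modes at $k=0$ are the two rotations of the direction of $\xi$.

*The breathing mode.* For $k=m=0$ we have $\mathcal B=p_\theta^2$. The perturbations $\delta p$ and $\delta\beta$ are conserved, and their conjugates are the shifts of $\phi$ and of the duality angle. By (3.3) the radius oscillates with

$$\nu^2=\omega^2\big[(1-x)^2-c^2x^2\big].\tag{3.10}$$

*Transverse modes.* The four remaining coordinates $Z^a$ enter $g$ as $dZ^adZ^a$ and add $P_aP_a$ to $h^2$. They also change $n^2$ to $1+Z^2$ for the giant, and $f^2$ to $1-Z^2$ for the dual giant. Their Wess-Zumino term is quartic. They therefore decouple at quadratic order, with

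$$\nu^2=\nu_0^2+\frac{\omega^2}4\,d ,\tag{3.11}$$

where $\nu_0=1$ for the giant and $\nu_0=\Omega$ for the dual giant.

This exhausts the bosonic fluctuations. At large $k$ every branch has $\nu^2\simeq\omega^2d/4$. The number $d$ is the Laplace eigenvalue on a three-sphere whose Hopf fibre is shortened by the factor $(1+B^2/4)^{-1/2}$. Short waves therefore see a time-independent squashed sphere, with the same squashing as the open string metric of [5].

### 3.4 The plane-wave spectrum and two checks

The linearized equations converge in the Penrose limit, and the rescaled form (3.6) stays positive definite. At $c=1$ the quartic factorizes:

$$\mathcal P=\prod_{\kappa=k+2,\,-k}\big[d\varepsilon^2+4(1-\kappa x)\varepsilon-4(1-x^2)\big].$$

The coupled plane-wave frequencies are therefore

$$\nu^2=\frac{\mu^2}{(1+x)^2}\Big[d+2(1-\kappa x)\pm2\sqrt{(1-\kappa x)^2+(1-x^2)d}\,\Big].\tag{3.12}$$

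As a first check, set $x=0$. Then $\mathcal P=(\Lambda\varepsilon^2+4\varepsilon-4)^2$, so $\nu=k$ and $\nu=k+2$ each occur twice. One pair is the scalar spectrum of [4]. The other is the Maxwell spectrum $|\kappa_\pm-2|$ seen from the rotating frame.

As a second check, the broken isometries that tilt or displace the brane require a $k=1$ mode. Its frequency must be $\Omega$ for the giant and $1$ for the dual giant. By (3.7), both correspond to $\varepsilon=2(1-x)/(3-x)$. At this value the three brackets of (3.8) equal

$$\frac{16c^2x^2}{3-x},\qquad-\frac{16b}{3-x},\qquad-\frac{16b}{(3-x)^2},$$

so $\mathcal P=0$ for all $c$ and $x$, as required.

## 4 Stability of the squashed giant

### 4.1 Supersymmetry

The only non-zero isometry charges of (2.7) are $H$ and $J$. From (2.9),

$$H^2-J^2=s^3x(2\mp sx)>0,$$

with the upper sign for the giant. In the plane-wave $H_{lc}=x/(1+x)^3>0$. The BPS bound is never saturated, so stability cannot be inferred from supersymmetry.

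### 4.2 The critical field

We call the solution linearly stable if every harmonic component of a perturbation stays bounded, apart from drift along the symmetry directions of section 3.3. These are the shift of $\phi$, the duality rotation and the two rotations of $\xi$.

The modes (3.9) with $k\ge1$ and the modes (3.11) always have $\nu^2>0$. In the coupled sectors $\mathcal B>0$, so stability is equivalent to $\mathcal A>0$. By Appendix B, this holds whenever

$$d>4b\qquad\text{and}\qquad\mathcal P(1)=d(d-4b)-4c^2x^2(4\Lambda+4b-d)>0 .\tag{4.1}$$

For $k=1$ we have $m=\pm1$, $\Lambda=3$ and $d=3+b$. Using $1-b=(1-x)^2$,

$$\mathcal P(1)=3(3+b)\big[(1-x)^2-4c^2x^2\big].\tag{4.2}$$

*Necessity of (1.1).* If $|1-x|<2cx$, then (4.2) is negative. Since $\mathcal P\to+\infty$ as $\varepsilon\to\infty$, there is a root $\varepsilon>1$. It is not the dummy root, and by (3.7) it grows exponentially. If $|1-x|=2cx$, the root is $\varepsilon=1$. Because $\mathcal B>0$, it gives a solution growing linearly in $t$. This solution has $k=1$, whereas the symmetry directions have $k=0$.

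*Sufficiency of (1.1).* Assume $4c^2x^2<1-b$, which implies $b<1$.

- For $k=0$, the breathing frequency (3.10) is real and non-zero.
- For $k=1$, we have $d-4b=3(1-b)>0$, and (4.2) is positive.
- For $k\ge2$, we have $d\ge\Lambda\ge8>4b$. In this range $\mathcal P(1)$ increases with $d$, so it is at least its value at $d=\Lambda$:

$$\begin{aligned}\mathcal P(1)&\ge\Lambda(\Lambda-4b)-4c^2x^2(3\Lambda+4b)\\&>\Lambda(\Lambda-4b)-(1-b)(3\Lambda+4b)\\&=\Lambda(\Lambda-3-b)-4b(1-b)\ \ge\ 31 .\end{aligned}$$

Thus (4.1) holds in every coupled sector, which proves (1.1) in $AdS_5\times S^5$.

In the plane-wave the necessity argument is unchanged. For sufficiency, the roots at $c=1$ are limits of roots below $1$. They cannot equal $1$, because the bounds above give $\mathcal P(1)>0$ at $c=1$ too. This completes the proof of (1.1).

The proof also gives an energy statement. Under (1.1), $K_2$ is non-negative on all perturbations with $\delta J=\delta Q=0$, and it vanishes only along the four symmetry directions.

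On the branch $x<1$ the threshold is $x=1/(1+2c)$. Substituting this in $B^2=4x(2-x)$ gives (1.2). The four real modes that become unstable there have $k=1$. They combine a displacement of the sphere with a dipolar redistribution of its momentum density and flux.

The breathing mode becomes unstable only later, at $x=1/(1+c)$. In the plane-wave the dipole instability sets in at

$$B=\frac{2\sqrt5}3,\qquad r^2=\frac34,$$

while the breathing mode remains stable up to $B=\sqrt3$. An analysis restricted to the ellipsoids (2.3) would therefore overestimate the critical field.

For nearly maximal giants $B_{cr}\to2$, and for large dual giants $B_{cr}\simeq2/\sqrt c$. Giants with $c<1/4$ also have a second stable window, $1/(1-2c)<x<2$. It is separated from the BPS giant by an unstable interval of $x$.

## 5 Discussion

Once the gauge field is dynamical, the squashed giant is a standing electromagnetic wave on a round brane, stationary up to a duality rotation. The squashed geometry found in [5] survives as the metric in which short waves propagate. The radius, the spectrum, the critical field and the unstable mode all change, and the solution is not BPS.

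Our results concern a classical probe brane and its bosonic fluctuations. The criterion (1.1) is sharp for linear stability. We have not proved nonlinear stability below the threshold, determined the end point of the dipole instability, or computed the fermionic spectrum. For a field that is not (anti-)self-dual we have excluded static solutions and ellipsoids of constant shape, and given the exact evolution (2.4). The stability of those pulsating ellipsoids against general perturbations remains open.

## A Harmonics on the three-sphere

We use the standard decomposition under $SU(2)\times SU(2)$. Scalar harmonics with $-\nabla^2=\Lambda$ form the representation $(\frac k2,\frac k2)$. Transverse vectors with curl eigenvalue $k+2$ form $(\frac k2,\frac k2+1)$. For $k\ge2$, those with eigenvalue $-k$ form $(\frac k2,\frac k2-1)$. The field $\xi$ is invariant under the first $SU(2)$ and generates a $U(1)$ in the second. This gives the sectors of section 3, with $m\equiv k$ modulo $2$.

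Take all harmonics to be normalized. The vector $\xi Y$ lies in the same sector as $Y$, so

$$\xi Y=a_+V_++a_-V_-+\text{a multiple of }\nabla Y .$$

We choose the phases of $V_\pm$ so that $a_\pm\ge0$. It follows that $\xi\cdot V_\pm=a_\pm Y$.

The gradient part has squared norm $m^2/\Lambda$. Also, $\operatorname{curl}(\xi Y)=\nabla Y\times\xi+2\xi Y$ gives $\langle\xi\bar Y\cdot\operatorname{curl}(\xi Y)\rangle=2$. Hence

$$a_+^2+a_-^2=1-\frac{m^2}\Lambda,\qquad\kappa_+a_+^2+\kappa_-a_-^2=2 .\tag{A.1}$$

Solving these two equations gives (3.4).

Note that $\kappa_\pm(\kappa_\pm-2)=\Lambda=-\kappa_+\kappa_-$. For $v=\sum\kappa_\pm y_\pm V_\pm$ this identity and (3.4) give

$$\begin{aligned}\langle|v|^2-2\bar v\cdot\operatorname{curl}^{-1}v\rangle&=\Lambda\sum|y_\pm|^2,\\ \langle|v\times\xi|^2\rangle=\langle|v|^2-|\xi\cdot v|^2\rangle&=m^2\sum|y_\pm|^2+\Lambda\Big|\sum a_\pm y_\pm\Big|^2 .\end{aligned}\tag{A.2}$$

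Finally, $\nabla\cdot(v\times\xi)=\xi\cdot(\operatorname{curl}v-2v)$. Integrating by parts,

$$\langle\nabla\overline{\delta\phi}\cdot(v\times\xi)\rangle=\Lambda\,\bar y_0\sum a_\pm y_\pm .\tag{A.3}$$

## B The determinant

We use $\delta s$ as the radial variable, so that $s^2d|\delta\theta|^2=\frac{sd}{4c^2}|\delta s|^2$. For generic $\varepsilon$, the term $-\varepsilon|\ell\cdot q|^2/h^2$ in $\mathcal A_\varepsilon$ is the stationary value over $\lambda$ of

$$\frac{h^2}\varepsilon|\lambda|^2-2\operatorname{Re}(\bar\lambda\,\ell\cdot q).$$

With $\lambda$ introduced, the $q$ block is diagonal:

$$\Gamma_\varepsilon=\operatorname{diag}\big(\varepsilon f^{-2},\ s(\varepsilon-2/\kappa_+),\ s(\varepsilon-2/\kappa_-)\big).$$

Write $\gamma=\gamma'-\tau\ell$. For the giant, $\tau=0$ and $\gamma'=(s(x-1)/c^2,\beta a_+,\beta a_-)$. For the dual giant, $\tau$ is as in section 3.1 and $\gamma'=(0,\beta a_+,\beta a_-)$. Eliminating $q$ leaves a symmetric $2\times2$ matrix in the variables $(\delta s,\ \lambda+\tau\delta s)$:

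$$\begin{aligned}R_{11}&=\frac{\varepsilon sd}{4c^2}+g_s+\frac{h^2\tau^2}\varepsilon-\gamma'^T\Gamma_\varepsilon^{-1}\gamma',\\ R_{12}&=\gamma'^T\Gamma_\varepsilon^{-1}\ell-\frac{h^2\tau}\varepsilon,\qquad R_{22}=\frac{h^2}\varepsilon-\ell^T\Gamma_\varepsilon^{-1}\ell .\end{aligned}$$

Put $C=\Lambda\varepsilon^2+4\varepsilon-4$. By (A.1),

$$\chi\equiv\sum\frac{a_\pm^2}{\varepsilon-2/\kappa_\pm}=\frac{\varepsilon(\Lambda-m^2)+4}C,\qquad\eta\equiv1+b-b\varepsilon\chi=\frac{d\varepsilon^2+4\varepsilon-4-4b}C .$$

Now use $s=1-c^2$ for the giant and $s=c^2-1$ for the dual giant. The two cases give the same entries:

$$R_{11}=s\Big[\frac{\varepsilon d}{4c^2}+\frac{1-b}{c^2}\Big(1-\frac1\varepsilon\Big)-x^2+\frac{\eta-2b}\varepsilon\Big],\qquad R_{12}=\frac{s^2(2x-\eta)}\varepsilon,\qquad R_{22}=\frac{s^3\eta}\varepsilon .$$

Since $4x-2b=2x^2$, the Schur complement is

$$R_{11}-\frac{R_{12}^2}{R_{22}}=\frac s\varepsilon\Big[\frac{d\varepsilon^2+4(1-b)(\varepsilon-1)}{4c^2}+x^2(2-\varepsilon)-\frac{4x^2}\eta\Big]=\frac{s\,\mathcal P(\varepsilon)}{4c^2\varepsilon\,C\eta}.\tag{B.1}$$

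Using $\det\Gamma_\varepsilon=\varepsilon s^2C/(f^2\Lambda)$, we obtain

$$\det\mathcal A_\varepsilon=\frac\varepsilon{h^2}\det\Gamma_\varepsilon\,\det R=\frac{s^6}{4c^2f^2h^2\Lambda}\,\mathcal P(\varepsilon).$$

Both sides are polynomials, so the identity holds for all $\varepsilon$.

At $\varepsilon=1$ we have $\Gamma_1>0$ for every $k\ge1$. The $q$ block of $\mathcal A$ is $\Gamma_1-\ell\ell^T/h^2$. It is positive definite exactly when $R_{22}=s^3(d-4b)/\Lambda>0$. Its Schur complement in $\mathcal A$ is (B.1), which then has the sign of $\mathcal P(1)$. This proves that (4.1) implies $\mathcal A>0$.
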